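\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathrsfs,amsmath,amssymb,amsthm,microtype}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\B}{\mathsf B}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}
\title{\Large\bfseries A classification of the weak perturbations of the XYZ chain at nonzero couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
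\begin{document}
\maketitle
\begin{abstract}
We find all translation-invariant finite-range perturbations of the XYZ spin chain with nonzero couplings $x,y,z$ that preserve its first higher charge to first order. No symmetry and no bound on the range are assumed. The local, boost and bilocal deformations of Bargheer--Beisert--Loebbert, together with the charges and the changes of couplings, account for all of them if and only if $1/x\pm1/y\pm1/z\ne0$ for all signs. Otherwise there are exactly one or three further infinite families. For distinct couplings off this locus, we prove that the known deformations are complete to all orders. On the locus we give an exact counterexample: the XXZ chain at $\Delta=-1/2$ keeps infinitely many commuting local charges when any multiple of $\sum_n\sigma_n^+\sigma_{n+1}^+\sigma_{n+2}^+$ is added to it.
\end{abstract}

\setcounter{tocdepth}{2}
{\footnotesize\tableofcontents}
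\clearpage

\section{Introduction}\label{sec:intro}
The XYZ chain is the spin-$\frac12$ Hamiltonian
\[
 H=\sum_{n\in\mathbb Z}\bigl(x\,X_nX_{n+1}+y\,Y_nY_{n+1}+z\,Z_nZ_{n+1}\bigr),
\]
where $X,Y,Z$ are the Pauli matrices. It is the first of a sequence $H=Q_2,Q_3,\ldots$ of commuting local charges, and for $(x,y,z)=(1,1,\Delta)$ it is the XXZ chain. A translation-invariant finite-range perturbation $F$ is called \emph{weak} if there is an operator $\eta$ of the same kind with
\[
 [H+\lambda F,\;Q_3+\lambda\eta]=O(\lambda^2).
\]
Every integrable long-range deformation of $H$ starts with a weak perturbation, and such perturbations are expected to cause anomalously slow relaxation \cite{SM}. The problem is to find them all.

Beisert--Klose \cite{BK} solve the commutativity equation for the first two charges of the $\mathfrak{gl}(N)$ chain through fourth order, and observe that the higher charges seem to impose no further condition. Bargheer--Beisert--Loebbert \cite{BBL1,BBL2} explain these solutions by a deformation equation that applies to any integrable chain. Its generators are local operators, boosted charges and bilocal products of charges. The last two kinds produce currents and lattice analogues of $T\overline T$ operators \cite{PJT}. Surace--Motrunich \cite{SM} use this construction as a systematic source of weak perturbations.

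The evidence that the construction is complete comes from calculations at bounded range. Beisert et al.\ \cite{BFLL} compute the magnetization-preserving deformations of the XXZ chain up to range four and match them with the deformation equation; see also \cite[Section 4]{dLR}. Adans--de Leeuw--McLoughlin \cite{AdLM} find deformations of the XXZ chain that are integrable to first order only. Hokkyo \cite{Hok} derives infinitely many charges from a single one for nearest-neighbour Hamiltonians. In a study of classical lattices, Vanovac et al.\ \cite{VMSM} record the exhaustiveness of the list of generators as an open question, and find an additional generator for the harmonic chain, which is a free model.

The following statement collects these expectations for the XYZ chain. A \emph{standard} perturbation is a linear combination of those produced by local, boost and bilocal generators, of charges, and of changes of the couplings (Definition~\ref{def:standard}).

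\begin{conjecture}[Completeness; cf.\ \cite{BK,BBL1,BFLL,dLR}]\label{conj}
The XYZ chain has the following properties.
\begin{enumerate}
 \item A weak perturbation preserves every charge $Q_r$ to first order.
 \item Every weak perturbation is standard.
 \item Every formal commuting deformation of $(H,Q_3)$ is obtained from an XYZ chain by the deformation equation of \cite{BBL2}.
\end{enumerate}
\end{conjecture}

We prove part (1) whenever $xyz\ne0$ and determine exactly when part (2) holds. Write $(J_1,J_2,J_3)=(x,y,z)$. Call the axis $c$ \emph{exceptional} if
\begin{equation}\label{eq:exceptional}
 J_c^2(J_a+J_b)^2=J_a^2J_b^2,\qquad\{a,b,c\}=\{1,2,3\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $x,y,z$ be nonzero complex numbers. For each exceptional axis $c$ and each $k\ge3$ there is a weak perturbation $E_{c,k}$ of range $k$, and these form a basis of the space of weak perturbations modulo the standard ones. Every weak perturbation preserves all the charges $Q_r$ to first order.
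\end{theorem}

When the third axis is exceptional, the first new perturbation is the sum over all translates of
\begin{equation}\label{eq:E}
\begin{aligned}
 E_{3,3}={}&xy\,ZZZ+x^2\,XZX+y^2\,YZY+(x^2+xy+y^2)\,Z\\
 &+\tfrac12z(x+y)\,(ZXX+XXZ+ZYY+YYZ).
\end{aligned}
\end{equation}
It is Hermitian for real couplings. At $\Delta=\pm\frac12$ it also preserves the magnetization, so it must be added at these two values to the range-three list of \cite{BFLL}.

\begin{corollary}\label{cor:main}
For $xyz\ne0$, part (2) of Conjecture~\ref{conj} holds if and only if $1/x\pm1/y\pm1/z\ne0$ for all choices of signs. For the XXZ chain with $\Delta\ne0$, it holds if and only if $\Delta\ne\pm\frac12$.
\end{corollary}
\begin{proof}
Condition \eqref{eq:exceptional} reads $1/J_a+1/J_b=\pm1/J_c$. With the minus sign all three axes are exceptional, and with the plus sign only the axis $c$ is. Now apply Theorem~\ref{thm:main}.
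\end{proof}

The case of three exceptional axes is $xy+yz+zx=0$, the line on which the chain has a length-changing supersymmetry \cite{YF,HF}. Our proofs do not use that symmetry. The second theorem concerns part (3).

\begin{theorem}\label{thm:all}
\begin{enumerate}
 \item Let $x,y,z$ be nonzero and pairwise distinct, with no exceptional axis. Then part (3) of Conjecture~\ref{conj} holds. In particular, every formal commuting deformation of $(H,Q_3)$ extends to a commuting deformation of all the $Q_r$.
 \item Put $\sigma^+=(X+iY)/2$. For every $\lambda\in\C$, the Hamiltonian
 \begin{equation}\label{eq:Hlambda}
 H_\lambda=\sum_n\bigl(X_nX_{n+1}+Y_nY_{n+1}-\tfrac12Z_nZ_{n+1}
 +\lambda\,\sigma_n^+\sigma_{n+1}^+\sigma_{n+2}^+\bigr)
 \end{equation}
 belongs to a sequence of linearly independent commuting finite-range charges $Q_r(\lambda)$, polynomial in $\lambda$, with $Q_r(0)=Q_r$. Its perturbation is not standard, so part (3) fails for the XXZ chain at $\Delta=-\frac12$.
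\end{enumerate}
\end{theorem}

The strategy comes from the proof of Hodge universality by Hern\'andez Iglesias \cite{HI}. There, commutativity is linearized at the first two KdV Hamiltonians. The resulting pair kernel is bounded using the first order at which its equation is not degenerate, and is filled by products of densities and fluxes. A comparison at the first discrepancy then gives the nonlinear statement. For a spin chain we replace the KdV gradings by the filtration by range, which has been used to study conserved charges in \cite{GM,Shi,NF}. The leading pair equation is again degenerate. The next one involves only the two ends of an operator, and reduces the problem at every range to linear algebra in dimension nine. This gives the kernel theorem, Theorem~\ref{thm:pair}. Theorem~\ref{thm:all} is deduced from it in Section~\ref{sec:nonlinear}.

We do not treat the free-fermion case $xyz=0$. The Hamiltonian \eqref{eq:Hlambda} is not Hermitian for $\lambda\ne0$, and we leave open whether the Hermitian perturbation \eqref{eq:E} extends beyond first order.

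\section{Preliminaries}\label{sec:notation}
\subsection{Densities and local sums}
We work over $\C$ and assume $xyz\ne0$. Write $A=M_2(\C)=\C I\oplus\s$, where $\s=\C^3$ has the basis $(\sigma_1,\sigma_2,\sigma_3)=(X,Y,Z)$. Let $\mathcal A$ be the algebra of operators acting on finitely many sites of $\mathbb Z$. Its elements are called \emph{densities}. It has a basis of words in the letters $I,X,Y,Z$, which is orthonormal for the normalized trace pairing $\langle\,,\rangle$. We normalize the bracket by
\[
 [f,g]=\frac{fg-gf}{2i},
\]
so that on $\s$ it is the cross product. The pairing is invariant under this bracket.

Let $\tau$ be the shift by one site to the right. A \emph{local sum} is a class
\[
 \ol f=\sum_n\tau^nf\in\g:=\mathcal A/\bigl((1-\tau)\mathcal A+\C\bigr).
\]
The formula $[\ol f,g]=\sum_n[\tau^nf,g]$ defines a derivation of $\mathcal A$ commuting with $\tau$, and makes $\g$ a Lie algebra. Put
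\[
 G_1=\s,\qquad G_k=\s\otimes A^{\otimes(k-2)}\otimes\s\quad(k\ge2),
\]
placed on the sites $1,\ldots,k$, and let $\pi$ be the projection onto $G_k$ that discards words beginning or ending with $I$. Each local sum $F$ has a unique \emph{canonical} density $\sum_kF^{[k]}$ with $F^{[k]}\in G_k$, and we identify the two. The \emph{range} of $F$ is the largest $k$ with $F^{[k]}\ne0$.

Let $h=\sum_aJ_a\sigma_a\otimes\sigma_a$, let $h_n$ be its copy on the sites $n,n+1$, and put $\delta_n=[h_n,\cdot\,]$. On these two sites, $\delta_n$ acts by
\begin{equation}\label{eq:rules}
 II,\,XX\mapsto0,\qquad XY\mapsto x\,IZ-y\,ZI,\qquad ZI\mapsto y\,XY-x\,YX,
\end{equation}
together with the mirror images and cyclic permutations of these rules. Define $L,R:G_k\to G_{k+1}$ by applying to the first and to the last letter, respectively, the injective maps
\[
 L\xi=\sum_aJ_a\,\sigma_a\otimes(\sigma_a\times\xi),\qquad
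 R\xi=\sum_aJ_a\,(\xi\times\sigma_a)\otimes\sigma_a.
\]
Thus $L=\tau\delta_0$ and $R=-\delta_k$ on $G_k$, and they commute for $k\ge2$. With $\partial=\pi(\delta_1+\cdots+\delta_{k-1})$, we have
\begin{equation}\label{eq:adH}
 [H,F]=(L-R)F+\partial F+(\text{terms of range }k-1),\qquad F\in G_k.
\end{equation}
Since $Lh=Rh$, we may put $t_r=L^{r-2}h=R^{r-2}h\in G_r$. Explicitly,
\begin{equation}\label{eq:t}
 t_{r+1}=\sum J_{a_1}\cdots J_{a_r}\;\sigma_{a_1}\otimes(\sigma_{a_1}\times\sigma_{a_2})\otimes\cdots
 \otimes(\sigma_{a_{r-1}}\times\sigma_{a_r})\otimes\sigma_{a_r}.
\end{equation}

\subsection{Charges and gradings}\label{sec:gradings}
We use the following classical facts \cite{Bax,Lus,Tet,SW,GM}. There are pairwise commuting local sums $Q_2=H$, $Q_3=\ol{t_3}$, $Q_4,\ldots$ such that the derivations $d_r=[Q_r,\cdot\,]$ and $\B=\sum_nn\,\delta_n$ of $\mathcal A$ satisfy the ladder relation
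\begin{equation}\label{eq:ladder}
 d_r\B-\B d_r=(r-1)\,d_{r+1}.
\end{equation}
The canonical density $q_r$ of $Q_r$ has range $r$ and top component $t_r$. It is polynomial in the couplings, and is invariant under every simultaneous rotation of the spins that fixes $h$. We write $d=d_2$, and note that $\B\tau=\tau\B+d\tau$.

By \eqref{eq:rules}, $[H,Z]=(y-x)(XY+YX)$. Thus $\ol{\sigma_c}$ commutes with $H$ exactly when $J_a=J_b$, and we then call $c$ a \emph{symmetry axis}. Let $\z$ be the span of the $Q_r$ and of these $\ol{\sigma_c}$. Denote by $\kappa$ the number of symmetry axes and by $\nu$ the number of exceptional axes.

The product of the letters of a word is proportional to one of $I,\sigma_1,\sigma_2,\sigma_3$, and we say that the word lies in \emph{sector} $0,1,2,3$, accordingly. Its \emph{parity} is that of the number of its letters other than $I$. Reflection of the chain is written $F\mapsto\check F$. The maps $L,R,d_r$ preserve sectors. The map $d$ reverses parity and commutes with reflection, while $d_3$ preserves parity and anticommutes with reflection. Hence the components of a weak perturbation with respect to sector, parity and reflection are again weak.

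Finally, let $\Theta$ be the reflection $n\mapsto1-n$ followed by a change of sign on odd words. It is an anti-automorphism of $\mathcal A$, which commutes with $\B$ and anticommutes with $d$. From \eqref{eq:ladder} and the definitions, on local sums,
\begin{equation}\label{eq:Theta}
 \Theta d_r=-d_r\Theta,\qquad \Theta R=L\Theta.
\end{equation}

\subsection{Standard perturbations}
If $\ol q$ commutes with a local sum $Q$, there is a unique traceless density $j_Q(q)$, the \emph{current}, such that $[Q,q]=(1-\tau)j_Q(q)$. For two such densities, set
\[
 \T_Q(q,q')=\ol{q\;\tau j_Q(q')-j_Q(q)\,q'}.
\]
After telescoping, $\ol{j_Q(q)}$ and $\T_Q(q,q')$ are the brackets of $Q$ with the boost $\sum_nn\,\tau^nq$ and the bilocal operator $\sum_{m<n}\tau^mq\,\tau^nq'$ of \cite{BBL2}. We omit the subscript when $Q=H$.

\begin{definition}[Standard perturbations]\label{def:standard}
The space $\mathscr S\subset\g$ is spanned by $[H,\g]$, by $\z$, by the couplings $\sigma_a\otimes\sigma_b+\sigma_b\otimes\sigma_a$ for $1\le a,b\le3$, and by all $\ol{j(q)}$ and $\T(q,q')$ with $\ol q,\ol{q'}\in\z$.
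\end{definition}

The next lemma is the construction of \cite{BBL2} written in terms of densities.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
 \item If $Q,Q'$ commute with each other and with $\ol q,\ol{q'}$, then
 \[
 [Q',j_Q(q)]=[Q,j_{Q'}(q)],\qquad [Q',\T_Q(q,q')]=[Q,\T_{Q'}(q,q')].
 \]
 \item We have $d_r\mathscr S\subset[H,\g]$ for every $r$.
 \item Modulo $[H,\g]$, the sum $\ol{j(q)}$ depends only on $\ol q$. Modulo $[H,\g]$ and currents, $\T(q,q')$ is a skew-symmetric function of $\ol q,\ol{q'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The difference of the two sides of the first identity in (1) is traceless and is killed by $1-\tau$, so it vanishes. Write $j_Q,j'_Q$ for the currents of $q,q'$. By the Leibniz rule, $[Q',\T_Q(q,q')]$ is the class of
\[
 q\,\tau[Q',j'_Q]-[Q',j_Q]\,q'
 +j_{Q'}\,\tau j'_Q+j_Q\,\tau j'_{Q'}-j_{Q'}j'_Q-j_Qj'_{Q'},
\]
which is symmetric in $Q,Q'$. This proves (1), and also (2) for currents and bilocal perturbations. For diagonal couplings, differentiate $[H,Q_r]=0$ with respect to $J_a$. The coupling $XY+YX$ is a multiple of $[H,Z]$ if $x\ne y$, and is the image of $XX-YY$ under a symmetry if $x=y$. The remaining cases of (2) are immediate.

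Part (3) follows from the identities
\begin{gather*}
 j\bigl((1-\tau)g\bigr)=dg,\qquad
 \T\bigl((1-\tau)g,q'\bigr)=-d\,\ol{gq'},\qquad \T(1,q')=\ol{j(q')},\\
 \T(q,q')+\T(q',q)=-d\;\ol{qq'+\textstyle\sum_{n>0}(\tau^nq\;q'-q'\,\tau^nq)}.
\end{gather*}
These are obtained from the Leibniz rule; in the last one the sum is finite and its derivative telescopes.
\end{proof}

\section{The XYZ pair kernel theorem}\label{sec:kernel}
\begin{definition}[The pair kernel and its symbols]
The pair kernel $\mathscr K$ is the space of weak perturbations, that is, of all $F\in\g$ for which
\begin{equation}\label{eq:pair}
 [H,\eta]+[F,Q_3]=0
\end{equation}
has a solution $\eta\in\g$. For $k\ge3$, set
\[
 C_k=G_k/(L-R)G_{k-1}.
\]
The \emph{symbol} in $C_k$ of a local sum $F$ of range at most $k$ is the class of $F^{[k]}$.
\end{definition}
By \eqref{eq:adH}, a local sum with zero symbol can be shortened by subtracting a bracket with $H$. By Lemma~\ref{lem:standard}, $\mathscr S\subset\mathscr K$.

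\begin{theorem}\label{thm:pair}
Every element of $\mathscr K$ of range at most two is standard. For $k\ge3$, the symbols in $C_k$ of elements of $\mathscr K$ form a space of dimension
\[
 k-1+\kappa+\nu.
\]
A basis consists of the symbols of the standard perturbations
\begin{equation}\label{eq:basis}
 Q_k,\qquad \ol{j(q_k)}-Q_{k+1},\qquad \T(\sigma_c,q_{k-1}),\qquad
 \T(q_r,q_{k-1})\quad(2\le r\le k-2),
\end{equation}
where $c$ runs over the symmetry axes, and of one element $E_{c,k}$ for each exceptional axis. The latter satisfies $d_rE_{c,k}\in[H,\g]$ for all $r$.
\end{theorem}
The proof occupies Section~\ref{sec:pair-proof}. We first deduce the classification.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Induction on the range shows that $\mathscr S$ and the $E_{c,k}$ span $\mathscr K$. Hence $d_r\mathscr K\subset[H,\g]$ for all $r$. By Lemma~\ref{lem:standard}(3) and the identity $\ol{j(q_2)}=Q_3$, the elements \eqref{eq:basis} span $\mathscr S$ modulo $[H,\g]$ and terms of range at most two. An element of $[H,\g]$ has zero symbol, by Lemma~\ref{lem:ends}(3) below. A nontrivial relation among the $E_{c,k}$ modulo $\mathscr S$ would therefore give, at the largest $k$ involved, a relation among the basis symbols of Theorem~\ref{thm:pair}.
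\end{proof}

\section{Brackets with the first two charges}\label{sec:brackets}
\begin{lemma}\label{lem:ends}
\begin{enumerate}
 \item Let $F,F'\in G_k$ satisfy $LF=RF'$. If $k=2$, then $F=F'\in\C h$. If $k\ge3$, then $F=RW$ and $F'=LW$ for some $W\in G_{k-1}$.
 \item For $k\ge2$, the kernel of $L-R$ on $G_k$ is $\C t_k$. For $k\ge3$, the map $R:C_k\to C_{k+1}$ is injective. The class of $t_3$ in $C_3$ is nonzero.
 \item If $[H,W]$ has range at most $k$, where $k\ge2$, then $W$ has range at most $k-1$ modulo the span of the $Q_r$. In particular, the centralizer of $H$ is $\z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k\ge3$, the images of $L$ and $R$ in $(\s\otimes A)\otimes A^{\otimes(k-3)}\otimes(A\otimes\s)$ intersect in $L\s\otimes A^{\otimes(k-3)}\otimes R\s=LR\,G_{k-1}$. Injectivity of $L$ and $R$ gives (1). For $k=2$, write $F=\sum_bJ_b\,\xi_b\otimes\sigma_b$ and $F'=\sum_aJ_a\,\sigma_a\otimes\xi'_a$. The equation becomes $\sigma_a\times\xi_b=\xi'_a\times\sigma_b$ for all $a,b$. Taking scalar products with $\sigma_b$ and $\sigma_a$ shows that $\xi_b=\mu_b\sigma_b$ and $\xi'_a=\mu'_a\sigma_a$. Then $\mu_b=\mu'_a$ for $a\ne b$, so all six numbers agree.

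The description of the kernel follows from (1) by induction on $k$. If $RF=(L-R)F'$, then $LF'=R(F+F')$. By (1), this gives $F=(L-R)W$ when $k\ge3$, and $F=0$ when $k=2$. Since $t_3=Rh$, part (2) follows.

For (3), suppose that $W$ has range $n\ge k$. Then $(L-R)W^{[n]}=0$ by \eqref{eq:adH}, so subtracting a multiple of $Q_n$ lowers the range of $W$.
\end{proof}

Let $F\in G_k$ with $k\ge3$. Since $d_3=\sum_n(\delta_n\delta_{n+1}-\delta_{n+1}\delta_n)$, we have
\[
 [Q_3,F]=(L^2-R^2)F+(\ell+\rho)F+(\text{terms of range at most }k),
\]
where $\ell=\tau(\delta_0\delta_1-\delta_1\delta_0)$ and $\rho=\delta_{k-1}\delta_k-\delta_k\delta_{k-1}$. The leading term is the same for $k=2$. It is divisible by $L-R$, so the pair equation is solved at leading order by $\eta=(L+R)F$, for every $F$. The first condition on $F$ is given by the operator
\[
 D=\ell+\rho-\partial(L+R):G_k\to G_{k+1},\qquad k\ge3.
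\]
Put $J=\operatorname{diag}(x,y,z)$ and $\widehat J=\operatorname{diag}(yz,zx,xy)$. Let $\iota$ replace the last letter $\xi$ of a word by $I\otimes\widehat J\xi$. Define $B_R=\rho+\iota$, and let $B_L$ be its mirror image. These operators act only on the last two and the first two letters, respectively.

\begin{lemma}\label{lem:D}
Let $k\ge3$.
\begin{enumerate}
 \item The operator $D$ induces a map $C_k\to C_{k+1}$. Its kernel $N_k$ contains the symbol of every $F\in\mathscr K$ of range at most $k$. For such $F$, one can solve \eqref{eq:pair} with $\eta-(L+R)F^{[k]}$ of range at most $k$.
 \item On $G_k$ we have $D=2(B_R-B_L)-(L+R)\partial$.
 \item On $C_k$ we have $DR=RD$.
\end{enumerate}
\end{lemma}
\begin{proof}
The local sum $[Q_3,F]-[H,(L+R)(F^{[k]}+F^{[k-1]})]$ has range at most $k+1$, and its component of that range is $DF^{[k]}$. If $F$ is weak, this sum lies in $[H,\g]$. By Lemma~\ref{lem:ends}(3), it equals $[H,W]$ with $W$ of range at most $k$. This gives the assertion about $\eta$, and shows that $DF^{[k]}\in(L-R)G_k$. Applying this to the weak perturbations $[H,W']$ with $W'\in G_{k-1}$ shows that $D$ descends to $C_k$.

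Put $\omega=\partial R-R\partial$. Since $\delta_k$ commutes with $\delta_1,\ldots,\delta_{k-2}$, we have $\omega=-\rho-\pi\delta_k^2$. The rules \eqref{eq:rules} give $\pi\delta_k^2=2\iota$. Hence $\rho-\partial R=2B_R-R\partial$. Subtracting the mirror image of this identity proves (2).

For (3), apply $dd_3=d_3d$ to a density in $G_k$, and extract the words that begin at site $1$ and end at site $k+2$. Such a word arises in two ways: $d_3$ adds two sites on the right and $d$ adds none, or each adds one. Therefore
\[
 \rho R-R\rho=\partial R^2-R^2\partial=\omega R+R\omega.
\]
Since $k\ge3$, the operator $\ell$ commutes with $R$, and $\omega$ commutes with $L$. Thus
\[
 DR-RD=\omega R+R\omega-\omega(L+R)=(R-L)\omega,
\]
which vanishes in $C_{k+2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pair}}\label{sec:pair-proof}
The argument has five steps:
\begin{enumerate}
 \item Find the weak perturbations of range at most two.
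 \item Prove $\dim N_k\le\dim N_{k-1}+1$ for $k\ge4$.
 \item Prove $\dim N_3\le2+\kappa+\nu$, and verify that \eqref{eq:E} is weak.
 \item Compute the symbols of the standard perturbations, and obtain a basis of $N_k$.
 \item Realize the remaining basis vectors by weak perturbations $E_{c,k}$.
\end{enumerate}
Steps 2--5 are Propositions~\ref{prop:growth}--\ref{prop:tower}. Cyclic permutations of the axes allow us to treat only sector $3$ among the sectors $1,2,3$. For $F\in G_k$, write
\[
 \E(F)=[Q_3,F]-[H,(L+R)F].
\]
Expanding in the $\delta_n$ shows that $\E(F)$ is $\E'(F)$ minus the reflection of $\E'(\check F)$, where
\begin{equation}\label{eq:Eprime}
 \E'=\begin{cases}
 2\delta_1\delta_2-\delta_2\delta_1+\delta_2^2,&k=2,\\
 2\delta_2\delta_3-\delta_3\delta_2+\delta_3\delta_1+\delta_3^2+\delta_1\delta_2,&k=3.
 \end{cases}
\end{equation}

\paragraph{Step 1: range at most two.}
Symmetric couplings are standard. By the gradings of Subsection~\ref{sec:gradings}, it remains to examine $Z$ and $XY-YX$ separately. If $x=y$, the first is a charge and the second is proportional to its current. Suppose that $x\ne y$. We have
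\begin{align*}
 [Q_3,Z]&=z(x-y)\,(ZXX-ZYY-XXZ+YYZ),\\
 [H,XY-YX]&=z\,(ZXX+ZYY-XXZ-YYZ).
\end{align*}
If $Z$ were weak, Lemma~\ref{lem:ends}(3) and the gradings would allow us to take $\eta$ proportional to $XY-YX$. The two formulas exclude this.

Next, by \eqref{eq:rules} and \eqref{eq:Eprime}, the range-three part of $\E'(XY)$ is $2xz(XIY+YIX)$, and that of $\E'(YX)$ is $2yz(XIY+YIX)$. Thus $\E(XY-YX)$ has top component $4z(x-y)(XIY+YIX)$. No word in $(L-R)G_2$ contains $I$, so $\E(XY-YX)\notin[H,\g]$ by Lemma~\ref{lem:ends}(3). Hence $XY-YX$ is not weak.

\subsection{Test vectors at the ends}\label{sec:test}
Let $U\subset A\otimes\s$ be the orthogonal complement of $R\s=(1\otimes J)\Lambda^2\s$. Its elements are
\[
 I\otimes J^{-1}v+\sum_{a,b}S_{ab}\,\sigma_a\otimes J^{-1}\sigma_b,
 \qquad v\in\C^3,\quad S=S^{\mathsf T},
\]
and we denote the two summands simply by $v$ and $S$. For $k\ge4$, the orthogonal complement of $LG_{k-1}+RG_{k-1}$ in $G_k$ is $\check U\otimes A^{\otimes(k-4)}\otimes U$.

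For $m\in A$ and $u\in U$, define $m\cdot u\in A\otimes\s$ by
\[
 \langle f,m\cdot u\rangle=\langle B_Rf,m\otimes u\rangle,\qquad f\in A\otimes\s.
\]
To evaluate it, introduce the following operators on $U$, where $\xi\in\s$:
\begin{align*}
 Tv&=\widehat Jv,& TS&=J\bigl((\tr S)\mathbf 1-S\bigr)J,\\
 \xi_*v&=\xi v^{\mathsf T}+v\xi^{\mathsf T}-(\xi^{\mathsf T}v)\mathbf 1,& \xi_*S&=S\xi.
\end{align*}
The operator $T$ is invertible, and $\xi_*$ does not depend on the couplings.

\begin{lemma}\label{lem:module}
We have $I\cdot u=Tu$ and $\xi\cdot u=\xi_*Tu$. The operators $\xi_*$ act irreducibly on $U$.
\end{lemma}
\begin{proof}
By invariance of the pairing, the transpose of $B_R$ sends $m\otimes m'\otimes J^{-1}v$ to
\[
 -\Bigl[\sum_bJ_b\,\sigma_b\otimes(\sigma_b\times v),\;m\otimes m'\Bigr]
 +\langle I,m'\rangle\;m\otimes\widehat JJ^{-1}v
 \pmod{A\otimes I}.
\]
The symmetric matrices are spanned by those of the form $S=vv^{\mathsf T}$, for which $m'=v$. In this case $\sigma_b\times v$ is orthogonal to $v$, and $-(\sigma_b\times v)\times v=((\tr S)\mathbf 1-S)\sigma_b$. This gives $I\cdot S=TS$ and $\xi\cdot S=(TS)\xi$.

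Now let $m'=I$ and $\hat v=\widehat Jv$. For $m=I$ we obtain $\hat v$. For $m=\xi$ we obtain the matrix with entries
\[
 -\sum_bJ_bJ_j\,(\sigma_b\times\xi)_i\,(\sigma_b\times v)_j+\xi_i\hat v_j.
\]
The first term is $\xi_j\hat v_i$ for $i\ne j$, and $\xi_i\hat v_i-\xi^{\mathsf T}\hat v$ for $i=j$. Hence $\xi\cdot v=\xi_*\hat v$.

The operator $\sum_a(\sigma_{a*})^2$ sends $v$ to $3v$ and $S$ to $2S-(\tr S)\mathbf 1$. On matrices its eigenvalues are $2$ and $-1$. A nonzero invariant subspace is therefore the sum of its vector and matrix parts. Its vector part is nonzero, because $S\xi\ne0$ for some $\xi$ when $S\ne0$. The commutators of the $\xi_*$ act on vectors by all infinitesimal rotations, so this part is $\C^3$. The matrices $\xi_*v$ then span all symmetric matrices.
\end{proof}

\subsection{Growth of the kernel}
\begin{proposition}\label{prop:growth}
For $k\ge4$, we have $N_k\cap RC_{k-1}=RN_{k-1}$, and this subspace has codimension at most one in $N_k$.
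\end{proposition}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:D}(3) and the injectivity of $R$. Let $F\in G_k$ represent an element of $N_k$, put $n=k-4$, and define
\[
 \phi(u';m_1,\ldots,m_n;u)=\langle F,\check u'\otimes m_1\otimes\cdots\otimes m_n\otimes u\rangle,
 \qquad u,u'\in U.
\]
The form $\phi$ determines the class of $F$ in $C_k/RC_{k-1}$, so we must show that these forms span at most a line. By Lemma~\ref{lem:D}(2), $(B_R-B_L)F$ lies in $LG_k+RG_k$. Pairing it with test vectors gives
\begin{equation}\label{eq:slide}
 \phi(m_0\cdot u';m_1,\ldots,m_n;u)=\phi(u';m_0,\ldots,m_{n-1};m_n\cdot u).
\end{equation}
Set $\psi(u',u)=\phi(u';I,\ldots,I;u)$. Applying \eqref{eq:slide} $n$ times with $m_0=I$, we find
\[
 \phi(T^nu';m_1,\ldots,m_n;u)=\psi\bigl(u',m_1\cdot(m_2\cdots(m_n\cdot u))\bigr).
\]
As $T$ is invertible, $\psi$ determines $\phi$. This formula and \eqref{eq:slide} also give
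\[
 \psi(Tu',u)=\psi(u',Tu),\qquad
 \psi(\xi\cdot T^nu',u)=\psi(u',\xi\cdot T^nu).
\]
The left kernel of $\psi$ is thus stable under $T$ and $\xi_*T^{n+1}$, hence under every $\xi_*$. By Lemma~\ref{lem:module}, $\psi$ is either zero or nondegenerate. Every two-dimensional space of complex bilinear forms on $U$ contains a nonzero degenerate form, so the forms $\psi$ span at most a line.
\end{proof}

\subsection{The exceptional perturbation of range three}
\begin{proposition}\label{prop:three}
We have $\dim N_3\le2+\kappa+\nu$, and $\Theta=-1$ on the part of $N_3$ in the sectors $1,2,3$. If the third axis is exceptional, then the perturbation \eqref{eq:E} is weak.
\end{proposition}
\begin{proof}
Let
\[
 F=\sum_{a,c}J_aJ_c\Bigl(M_{ac}\,\sigma_a\otimes I\otimes\sigma_c
 +\sum_bK_{abc}\,\sigma_a\otimes\sigma_b\otimes\sigma_c\Bigr)
\]
represent an element of $N_3$. As before, $(B_R-B_L)F$ is orthogonal to $\check u'\otimes u$ for all $u,u'\in U$. We treat the homogeneous components of $F$ separately.

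\paragraph{Even parity.}
Taking $u,u'$ to be vectors gives $M\widehat J=\widehat JM$, so $M$ commutes with $J$. Taking them to be matrices gives $\tr(S'M\,(TS))=\tr((TS')\,MS)$, which now reduces to
\[
 \tr S\;\tr(S'JMJ)=\tr S'\;\tr(SJMJ).
\]
Thus the symmetric part of $JMJ$ is scalar. Consequently, $F$ is a combination of $XIX+YIY+ZIZ$ and of the elements $\sigma_aI\sigma_b-\sigma_bI\sigma_a$ with $J_a=J_b$. This contributes at most $1+\kappa$ to the dimension.

\paragraph{Odd parity, sector $0$.}
Taking $u'=v$ and $u=S$, and writing $\hat v=\widehat Jv$, we obtain
\begin{equation}\label{eq:K}
 \sum K_{abc}\,v_a(TS)_{bc}
 =\sum K_{abc}\bigl(S_{ac}\hat v_b+\hat v_aS_{bc}-\mathbf 1_{ab}(S\hat v)_c\bigr).
\end{equation}
In sector $0$, the unknowns are the six $K_{abc}$ with distinct indices. The choice $v=\sigma_a$, $S=\sigma_b\sigma_c^{\mathsf T}+\sigma_c\sigma_b^{\mathsf T}$, with the $\sigma_a$ regarded as the basis vectors of $\C^3$, gives
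\[
 2(K_{abc}+K_{acb})+K_{bac}+K_{cab}=0,\qquad a=1,2,3.
\]
These equations are independent, since a relation with coefficients $\mu_a$ requires $2\mu_a+\mu_b=0$ for all $a\ne b$. Their three-dimensional solution space contains the image under $L-R$ of the diagonal couplings, which has dimension two. This contributes at most one.

\paragraph{Odd parity, sector $3$, reflection-odd.}
The unknowns are $K_{311}=-K_{113}$ and $K_{322}=-K_{223}$. Equation \eqref{eq:K} with $v=\sigma_3$ and $S=\operatorname{diag}(1,0,0)$ gives $yK_{322}=xK_{311}$. The solutions are the multiples of $(L-R)(XY-YX)$, and contribute nothing.

\paragraph{Odd parity, sector $3$, reflection-even.}
Here we compute $\E$ in full. Omitting palindromic words, \eqref{eq:rules} and \eqref{eq:Eprime} give
\begin{align*}
 \E'(ZZZ)\equiv{}&2xz\,ZIXX+2yz\,ZIYY+2xy\,(ZZIZ-ZXIX-ZYIY),\\
 \E'(XXZ)\equiv{}&-x^2XIZX-xz\,XIXZ+2xy\,(XZIX+XXIZ)\\
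 &-(x^2+y^2)XXZ+xy\,ZYY,\\
 \E'(ZXX)\equiv{}&2xz\,ZIZZ+2xy\,ZIYY+xy\,YIZY-xz\,YIYZ\\
 &+2yz\,(ZXIX-ZYIY-ZZIZ)-(y^2+z^2)ZXX+z^2YYZ,\\
 \E'(XZX)\equiv{}&-xz\,XIZX-z^2XIXZ-yz\,YIZY+z^2YIYZ\\
 &+2yz\,(XXIZ+XZIX)-xz\,YYZ-yz\,ZYY.
\end{align*}
The exchange $X\leftrightarrow Y$, $x\leftrightarrow y$ reverses the sign of each $\delta_n$. It therefore commutes with $\E'$ and supplies the remaining words. Put
\[
 s=x+y,\qquad \Sigma=ZXX+XXZ+ZYY+YYZ.
\]
We obtain the following coefficients.
\[
\begin{array}{c|ccccc}
 &ZIZZ&ZIXX&XIZX&XIXZ&ZXX\\\hline
 \E(ZZZ)&-2xy&2xz&0&2xy&0\\
 \E(\Sigma)&4zs&0&-xs&z(x-3y)&xs-2z^2\\
 \E(XZX)&0&-2yz&-z(x+2y)&-z^2&0\\
 \E(YZY)&0&0&-xz&z^2&z(y-x)\\
 {[Q_3,Z]}&0&0&0&0&z(x-y)\\
 {[H,XIY-YIX]}&0&0&x&-z&-x\\
 {[H,XY-YX]}&0&0&0&0&z
\end{array}
\]
Each of these local sums is reflection-odd, has odd parity and range at most four, and lies in sector $3$. The table and its image under the exchange thus determine them completely.

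The coefficients of $ZXX$ and $ZYY$ in $(L-R)(XY+YX)$ are $-z$ and $z$. After subtracting a multiple of this element, we may assume that
\[
 F=\alpha\,ZZZ+\beta\,\Sigma+\gamma\,XZX+\gamma'\,YZY.
\]
In an element of $(L-R)G_3$, the words with second letter $I$ all come from $R$. Hence the coefficients of $ZIZZ$, $ZIXX$ and $ZIYY$ in $DF$ vanish, which gives
\[
 \alpha=\frac{2zs}{xy}\,\beta,\qquad\gamma=\frac xy\,\alpha,\qquad\gamma'=\frac yx\,\alpha.
\]
For the same reason, $z$ times the coefficient of $XIZX$ plus $x$ times that of $XIXZ$ vanishes:
\[
 0=2x^2y\,\alpha-4xyz\,\beta-2z^2s\,\gamma=\frac{4z}{y^2}\bigl(x^2y^2-z^2s^2\bigr)\beta.
\]
This case therefore contributes at most one, and contributes nothing unless the third axis is exceptional. The dimension bound follows. The surviving elements of sector $3$ are either even and reflection-odd, or odd and reflection-even, so $\Theta=-1$ on them.

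Finally, suppose that $z^2s^2=x^2y^2$, and let $E$ be given by \eqref{eq:E}. By the table, the five coefficients of $[Q_3,E]-[H,(L+R)E^{[3]}]$ are
\[
 0,\qquad0,\qquad-\tfrac32xzs^2,\qquad\tfrac32z^2s^2,\qquad
 \tfrac32xzs^2-zs(2xy+z^2).
\]
Consequently, the pair equation holds with
\[
 \eta=(L+R)E^{[3]}-\tfrac32zs^2\,(XIY-YIX)-s(2xy+z^2)\,(XY-YX).
\]
The exchanged words need no separate check, since $E$ and the two scalar coefficients in $\eta$ are invariant under the exchange.
\end{proof}
For each exceptional axis $c$, we define $E_{c,3}$ from \eqref{eq:E} by a cyclic permutation.

\subsection{Symbols of the standard perturbations}
\begin{proposition}\label{prop:symbols}
For $k\ge3$, the perturbations \eqref{eq:basis} have range at most $k$. Their symbols, together with the classes $R^{k-3}E_{c,3}^{[3]}$ for the exceptional axes, form a basis of $N_k$. Moreover, $N_k$ is the direct sum of $R^{k-3}N_3$ and the span of the symbols of $\T(q_r,q_{k-1})$, $2\le r\le k-2$.
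\end{proposition}
\begin{proof}
Let $q$ be a canonical density of range $r$ with $\ol q\in\z$. The words of $dq$ begin at site $0$, $1$ or $2$. Write $dq=\tau^{-1}Lq+g'+\tau g$ with $g,g'$ canonical. Conservation means that $Lq+g'+g=0$, so
\begin{equation}\label{eq:current}
 j(q)=\tau^{-1}Lq-g,\qquad g\text{ of range at most }r-1.
\end{equation}

\paragraph{Currents.}
By \eqref{eq:current}, $\ol{j(q_k)}-Q_{k+1}$ has range at most $k$, and its component of range $k$ is $w_k=Lq_k^{[k-1]}-q_{k+1}^{[k]}$. Conservation of $Q_k$ gives $(L-R)q_k^{[k-1]}=-\partial t_k$, and hence
\[
 (L-R)w_k=(\partial L-L\partial)t_k=R^{k-3}(\partial L-L\partial)t_3.
\]
Here we used that $\partial L-L\partial$ acts only on the first two letters, as in the proof of Lemma~\ref{lem:D}. By Lemma~\ref{lem:ends}(2),
\[
 w_k\in R^{k-3}w_3+\C t_k.
\]
Since $q_3=t_3$, we have $\partial t_3=0$ and $(L-R)w_3=\partial t_4$. The word $XIYZ$ arises in $\partial t_4$ from the terms $xyz\,YZYZ-xz^2ZYYZ+xyz\,XZXZ$ of $t_4$, with total coefficient $-xyz^2$. In $(L-R)w_3$ it can arise only from $XIX$. Thus $w_3$ has a nonzero coefficient of $XIX$.

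\paragraph{Bilocal perturbations.}
Let $r\le k-2$. By \eqref{eq:current}, the products $q\,\tau j(q_{k-1})$ and $j(q)\,q_{k-1}$ are supported on $[1,k]$ and $[0,k-1]$. Only the top component of the second factor reaches the last site. Therefore
\[
 \T(q,q_{k-1})^{[k]}=R^{k-r-2}\theta(q),\qquad
 \theta(q)=\pi(q\,t_{r+2})-(Lq)(\tau t_{r+1})\in G_{r+2}.
\]
We compute the words of $\theta(q)$ whose interior letters are all $I$. The first term has none, because its letter at site $r+1$ is a Pauli matrix. In the second term, the two factors must have the same letters at the sites $2,\ldots,r+1$, so only the top component of $q$ contributes. For $q=Z$ and $x=y$, the result is $x^2(XIY-YIX)$.

For $q=q_r$, consider the word $ZI\cdots IZ$. Label the two copies of \eqref{eq:t} by sequences $(a_i)$ and $(b_i)$, with $a_1=3$, and regard $1,2,3$ as the nonzero elements of $(\mathbb Z/2)^2$. The letters agree exactly when
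\[
 b_i=a_1+a_{i+1}\quad(1\le i<r),\qquad b_r=a_1.
\]
Thus $a_2,\ldots,a_r$ alternate between $1$ and $2$, which leaves two possibilities. Passing from one to the other reverses the signs of all $2(r-1)$ cross products, so they contribute equally. The coefficient is $\pm2z^2(xy)^{r-1}\ne0$. This word does not occur in the image of $L$ or $R$. Hence
\begin{equation}\label{eq:core}
 \theta(q_{k-2})\in N_k\setminus RC_{k-1},\qquad k\ge4.
\end{equation}

\paragraph{Independence.}
The $2+\kappa+\nu$ elements $t_3$, $w_3$, $\theta(\sigma_c)$, $E_{c,3}^{[3]}$ lie in $N_3$ by Lemma~\ref{lem:D}(1). In a relation among them modulo $(L-R)G_2$, the words containing $I$ show that $w_3$ and the $\theta(\sigma_c)$ do not occur. The words $\sigma_c\sigma_c\sigma_c$ then exclude the $E_{c,3}^{[3]}$, and $t_3\ne0$ in $C_3$ by Lemma~\ref{lem:ends}(2). By Proposition~\ref{prop:three}, these elements form a basis of $N_3$. Proposition~\ref{prop:growth} and \eqref{eq:core} give
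\[
 N_k=RN_{k-1}\oplus\C\,\theta(q_{k-2}),\qquad k\ge4.
\]
The proposition follows by induction.
\end{proof}

\subsection{The exceptional families}
It remains to lift the classes $R^{k-3}E_{c,3}^{[3]}$ to $\mathscr K$. We first show by a sign argument that an exceptional perturbation preserves all the charges. The ladder relation then produces the next one.

\begin{proposition}\label{prop:tower}
Let $c$ be an exceptional axis. For each $k\ge3$, there is $E_{c,k}\in\mathscr K$ of range $k$ and symbol $R^{k-3}E_{c,3}^{[3]}$, such that $d_rE_{c,k}\in[H,\g]$ for all $r$.
\end{proposition}
\begin{proof}
Take $c=3$. Let $\Pi$ be the projection onto sector $3$, followed, if $x=y$, by averaging over the rotations about the third axis. It commutes with $\Theta$, $L$, $R$ and all $d_r$.

\medskip
\noindent\textbf{\textit{Claim.}} If $F\in\mathscr K$ satisfies $\Pi F=F=\Theta F$, then $F\in[H,\g]$.
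\begin{proof}[Proof of the claim]
The elements $\T(q_r,q_{k-1})$ lie in sector $0$. By Proposition~\ref{prop:symbols}, the part of $N_k$ in sector $3$ is therefore contained in $R^{k-3}N_3$. By \eqref{eq:Theta}, $\Theta$ commutes with $R$ on $C_k$, so Proposition~\ref{prop:three} gives $\Theta=-1$ on this part. If $F$ has range $k\ge3$, its symbol must then vanish. We subtract a bracket with $H$ to lower the range, and apply $\frac12(1+\Theta)\Pi$ to restore the hypotheses. After finitely many steps, $F$ has range at most two, and is a multiple of $XY+YX$. This element lies in $[H,\g]$ if $x\ne y$, and is killed by $\Pi$ if $x=y$.
\end{proof}

We construct $F=E_{3,k}$ inductively, with the additional property $\Pi F=F=-\Theta F$. This property holds for \eqref{eq:E}. Given such an $F$, each $d_rF$ is weak because the charges commute, and is fixed by $\Theta$ because of \eqref{eq:Theta}. The claim gives $d_rF\in[H,\g]$.

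Choose $\eta$ as in Lemma~\ref{lem:D}(1), and let $f,g$ be the canonical densities of $F,\eta$. The pair equation says that $dg-d_3f=(1-\tau)w$ for some density $w$. Apply $\B$, use \eqref{eq:ladder} and $\B\tau=\tau\B+d\tau$, and pass to local sums. The result is
\[
 d_3\bigl(\ol{\B f}+\eta\bigr)=d\bigl(\ol{\B g}+\ol w\bigr)+2\,d_4F.
\]
Since $d_4F\in[H,\g]$, the local sum $F'=\ol{\B f}+\eta$ is weak. It has range at most $k+1$. In $\B$, the coefficients of $\delta_0$ and $\delta_k$ are $0$ and $k$, so the symbol of $F'$ in $C_{k+1}$ is
\[
 -kRF^{[k]}+(L+R)F^{[k]}\equiv(2-k)\,RF^{[k]}.
\]
As $k\ge3$, we may take
\[
 E_{3,k+1}=\frac{(1-\Theta)\,\Pi F'}{2(2-k)}.\qedhere
\]
\end{proof}

\paragraph{Completion of the proof of Theorem~\ref{thm:pair}.}
The assertion about range at most two is Step~1. For $k\ge3$, Lemma~\ref{lem:D}(1) places the symbols of weak perturbations in $N_k$. Proposition~\ref{prop:symbols} gives a basis of $N_k$ with $k-1+\kappa+\nu$ elements. Each is the symbol of a weak perturbation, by Lemma~\ref{lem:standard}(2) or by Proposition~\ref{prop:tower}.\qed

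\section{Proof of Theorem~\ref{thm:all}}\label{sec:nonlinear}
\subsection{Completeness to all orders}
For a commuting family $Q_p=Q_p(\lambda)$, $p\ge2$, with canonical densities $q_p=q_p(\lambda)$, the deformation equation of \cite{BBL2} reads
\begin{equation}\label{eq:flow}
 \frac{\partial Q_p}{\partial\lambda}
 =[Q_p,W]+\sum_r\alpha_r\,\ol{j_{Q_p}(q_r)}
 +\sum_{r<s}\beta_{rs}\,\T_{Q_p}(q_r,q_s)+\sum_s\gamma_{ps}\,Q_s.
\end{equation}
Here $W\in\g[[\lambda]]$ and $\alpha_r,\beta_{rs},\gamma_{ps}\in\C[[\lambda]]$, with finitely many nonzero coefficients at each order in $\lambda$.

This equation has a unique commuting solution whose initial values are the XYZ charges. Indeed, suppose that the $Q_p$ are known and commute modulo $\lambda^n$. The right-hand sides are then defined modulo $\lambda^n$, and integration gives the $Q_p$ modulo $\lambda^{n+1}$. Lemma~\ref{lem:standard}(1), whose proof works over any commutative coefficient ring, shows that $\partial_\lambda[Q_p,Q_{p'}]\equiv0\pmod{\lambda^n}$. Thus commutativity persists to the next order.

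The solution is polynomial in the couplings at each order. We may therefore substitute for them formal series $J_a(\lambda)$ with $J_a(0)=J_a$. The precise content of Theorem~\ref{thm:all}(1) is that every commuting pair $\widetilde Q_2,\widetilde Q_3\in\g[[\lambda]]$ with constant terms $H,Q_3$ is the beginning of a family obtained in this way.

Suppose that the data have been chosen so that the two pairs agree modulo $\lambda^n$, where $n\ge1$. Write
\[
 \widetilde Q_2-Q_2(\lambda)=\lambda^nF+O(\lambda^{n+1}),\qquad
 \widetilde Q_3-Q_3(\lambda)=\lambda^n\eta+O(\lambda^{n+1}).
\]
Subtracting the two commutativity equations and taking the coefficient of $\lambda^n$ gives \eqref{eq:pair}. There is no exceptional axis, so $F$ is standard by Theorem~\ref{thm:main}. The couplings are distinct, so $\z$ is spanned by the $Q_r$, and the off-diagonal symmetric couplings lie in $[H,\g]$. By Lemma~\ref{lem:standard}(3), $F$ is thus the sum of a diagonal coupling and a value of the right-hand side of \eqref{eq:flow} at $p=2$, $\lambda=0$.

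Adjust the $J_a(\lambda)$ at order $\lambda^n$, and $W,\alpha_r,\beta_{rs},\gamma_{2s}$ at order $\lambda^{n-1}$, so as to cancel $F$. This does not change the family modulo $\lambda^n$. The new discrepancy $\eta$ commutes with $H$. By Lemma~\ref{lem:ends}(3), it is a combination of the $Q_s$, and is cancelled by adjusting $\gamma_{3s}$ at order $\lambda^{n-1}$. The pairs now agree modulo $\lambda^{n+1}$, and induction proves part (1).

\subsection{The exact counterexample}
Let $(x,y,z)=(1,1,\Delta)$ with $\Delta\ne0,1$, and write $P=\sigma^+$. The \emph{spin} of a word in $I,Z,\sigma^+,\sigma^-$ is the number of letters $\sigma^+$ minus the number of letters $\sigma^-$. Spin is additive under brackets and is at most the range. By Lemma~\ref{lem:ends}, $L-R$ is injective on elements of nonzero spin in $G_k$ for $k\ge2$, and $d$ is injective on elements of nonzero spin in $\g$.

Put $F=\ol{PPP}$ and $\eta=(L+R)F$. On a bond, $i\delta_n$ acts by
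\[
 PP\mapsto0,\qquad PI\mapsto\Delta\,PZ-ZP,\qquad PZ\mapsto\Delta\,PI-IP,
\]
and by the mirror images of these rules. Substitution in \eqref{eq:Eprime} gives
\[
 [Q_3,F]-[H,\eta]=(2+4\Delta)\,(PPIP-PIPP).
\]
From now on $\Delta=-\frac12$, so that $F$ is weak.

Each word of $\eta$ has three letters $P$ and one letter $Z$. Since $P^2=0$, its bracket with a translate of $PPP$ vanishes unless the two words overlap in the letter $Z$ alone. Hence $[F,\eta]$ is a multiple of $PPPPPP$. It is also reflection-odd, because $F$ is reflection-even and $\eta$ is reflection-odd. Thus $[F,\eta]=0$, and
\[
 H_\lambda=H+\lambda F\quad\text{commutes with}\quad Q_3(\lambda)=Q_3+\lambda\eta.
\]

To construct the other charges, we use the following consequence of Proposition~\ref{prop:symbols}: \emph{a weak perturbation of spin at least four lies in $[H,\g]$.} Indeed, $N_k$ is spanned by $R^{k-3}N_3$, where the spin is at most three, and by elements of spin zero. Such a perturbation can therefore be reduced modulo $[H,\g]$ to range at most two, where it vanishes.

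Fix $r\ge2$. We construct local sums $V_n$ of spin $3n$ and range at most $r+n$, with
\begin{equation}\label{eq:recursion}
 V_0=Q_r,\qquad [H,V_n]=-[F,V_{n-1}].
\end{equation}
Suppose that $V_0,\ldots,V_{n-1}$ are known, and set $V=\sum_{m<n}\lambda^mV_m$ and $O=[F,V_{n-1}]$. Then $[H_\lambda,V]=\lambda^nO$, and the Jacobi identity gives
\[
 \bigl[H_\lambda,[Q_3(\lambda),V]\bigr]=\lambda^n\,[Q_3(\lambda),O].
\]
The coefficient $U_m$ of $\lambda^m$ in $[Q_3(\lambda),V]$ has spin $3m$, and $U_0=0$. Injectivity of $d$ gives successively $U_m=0$ for $m<n$. At order $\lambda^n$, we obtain $[H,U_n]=[Q_3,O]$, so $O$ is weak.

If $n\ge2$, then $O$ has spin at least six and hence lies in $[H,\g]$. If $n=1$, then $O=-d_rF$ lies in $[H,\g]$ by Theorem~\ref{thm:main}. So \eqref{eq:recursion} has a solution $V_n$ of spin $3n$. Since $O$ has range at most $r+n+1$, injectivity of $L-R$ shows that $V_n$ has range at most $r+n$.

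Comparing spin and range gives $V_n=0$ for $2n>r$. Therefore
\[
 Q_r(\lambda)=\sum_{0\le n\le r/2}\lambda^nV_n
\]
is a finite-range charge of $H_\lambda$ for every $\lambda\in\C$. These charges are linearly independent, because their components of spin zero are the $Q_r$. The bracket $[Q_r(\lambda),Q_s(\lambda)]$ commutes with $H_\lambda$ and vanishes at $\lambda=0$. Its lowest nonzero coefficient would have nonzero spin and commute with $H$, which is impossible. Hence the charges commute with each other.

Finally, by Definition~\ref{def:standard} and Lemma~\ref{lem:standard}(3), a standard perturbation of spin three lies in $[H,\g]$. If $F$ were standard, Lemma~\ref{lem:ends}(3) would give $F=[H,W]$ with $W$ of spin three and range at most two, that is, $W=0$. So $F$ is not standard. The first-order term of every deformation generated by local, boost and bilocal operators is standard, also when the magnetization is included among the charges. Hence $H_\lambda$ is not such a deformation. This proves part (2).\qed

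\end{document}
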